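\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\X}{X_{\Gamma}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Yb}{\overline{\mathcal{Y}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Cusps in the integral Chow group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma showed that cusps of equal dimension on a classical modular variety
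are proportional in the rational Chow group.
We refine this to integer coefficients.
On a Siegel modular variety of principal level,
non-maximal cusps of equal dimension have the same class in the integral Chow group,
and this gives a sharp bound for the torsion at other levels.
For an arbitrary simply connected group,
the torsion has bounded exponent along the principal congruence tower,
except possibly for cusps of Heisenberg type.
For cusps of that type we prove an analogue of Ogg's theorem:
on the paramodular threefold of prime level $p$,
the difference of the two boundary curves has order $p^{2}-1$ up to a bounded factor.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

The cuspidal class group of a congruence modular curve is finite,
by Manin \cite{Man} and Drinfeld \cite{Dr}.
Much of its arithmetic interest lies in its size.
For $X_{0}(p)$ its order is the numerator of $(p-1)/12$ (Ogg \cite{Og}, see also \cite{Maz}),
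and at principal level it is a large group governed by Bernoulli numbers (\cite{K-L}).

Ma \cite{Ma1} extended the finiteness to higher dimension.
Let ${\X}$ be the Baily-Borel compactification of a modular variety $\Gamma\backslash{\D}$,
and call the closures of its boundary strata \textit{cusps}.
Cycles on ${\X}$ have a degree with respect to the ample ${\Q}$-line bundle of modular forms.
We define the \textit{cuspidal class group}
\begin{equation*}
{\CC}_{k}({\X})\subset CH_{k}({\X})
\end{equation*}
as the group of classes of ${\Z}$-linear combinations of $k$-dimensional cusps of total degree $0$.
The main theorems of \cite{Ma1} say that ${\CC}_{k}({\X})$ is finite for congruence subgroups of
symplectic groups, of unitary groups over imaginary quadratic fields,
and of orthogonal groups of signature $(2,n)$, $n\geq 3$.
Later Ma \cite{Ma2} proved that ${\CC}_{0}({\X})=0$ for most classical tube domains,
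as a consequence of a stronger statement on toroidal compactifications.
For $k>0$ we know of no earlier result on the size of ${\CC}_{k}({\X})$.

This paper studies that size.
We write $e(N)$ for the order of $[0]-[\infty]$ on the modular curve $X(N)$.
In the Siegel case the $k$-dimensional cusps correspond to isotropic sublattices of rank $r$,
where $k=(g-r)(g-r+1)/2$, and the maximal cusps are those with $r=1$.

\begin{theorem}[symplectic case]\label{thm: symplectic}
Let $\Lambda$ be the unimodular symplectic lattice of rank $2g$,
and $\Gamma_{N}<{\Sp}(\Lambda)$ the principal congruence subgroup of level $N$.
\begin{enumerate}
\item If $r\geq 2$, any two $k$-dimensional cusps $Z, Z'$ of $X_{\Gamma_{N}}$ satisfy
$[Z]=[Z']$ in the integral Chow group $CH_{k}(X_{\Gamma_{N}})$.
If $r=1$, the class $[Z]-[Z']$ is killed by $e(N)$.
\item If $r\geq 2$ and $\Gamma_{N}<\Gamma<{\Sp}(\Lambda)$,
then ${\CC}_{k}({\X})$ is killed by $[\Gamma:\Gamma_{N}]$.
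\item The bound in (2) is sharp when $2\leq r<g$: for every prime $m>r+1$
there are $N$ and $\Gamma$ with $[\Gamma:\Gamma_{N}]=m$ and ${\CC}_{k}({\X})\ne 0$.
\end{enumerate}
\end{theorem}

Next let $G\subset{\SL}_{n}$ be any simply connected, ${\Q}$-almost simple group
whose symmetric space is Hermitian.
Let $\Gamma_{N}$ be the group of integral matrices in $G({\Q})$ congruent to $1$ modulo $N$.
We say that a cusp is \textit{of Heisenberg type} if the center of the unipotent radical
of its parabolic subgroup has dimension $1$.
This can happen only for maximal cusps, and only when $G$ is absolutely almost simple.

\begin{theorem}[general case]\label{thm: general}
There is an integer $c\geq 1$, depending only on $G\subset{\SL}_{n}$,
such that for all $N$ and all $\Gamma_{N}<\Gamma<\Gamma_{1}$ the group ${\CC}_{k}({\X})$ is killed by
\begin{enumerate}
\item $c\cdot[\Gamma:\Gamma_{N}]$, if the $k$-dimensional cusps are not of Heisenberg type;
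\item $c\cdot e(cN)\cdot[\Gamma:\Gamma_{N}]$, if they are.
\end{enumerate}
In case (1), the exponent of ${\CC}_{k}(X_{\Gamma_{N}})$ is thus bounded independently of $N$.
\end{theorem}

The three series of \cite{Ma1} are covered by $G={\Sp}, \mathrm{SU}, \mathrm{Spin}$,
together with the descent Lemma \ref{lem: descent}.

The first cusps of Heisenberg type and positive dimension are the boundary curves of Siegel threefolds.
They carry large torsion even when $\Gamma$ is the full group of a lattice.

\begin{theorem}[paramodular case]\label{thm: paramodular}
Let $p\geq 5$ be a prime, $\Lambda$ the symplectic lattice of type $(1,p)$, and $\Gamma={\Sp}(\Lambda)$.
The group ${\CC}_{1}({\X})$ is generated by the difference of the two $1$-dimensional cusps,
and its order $m_{p}$ satisfies
\begin{equation*}
\mathrm{numerator}\left(\frac{p^{2}-1}{240}\right) \;\Big|\; m_{p} \;\Big|\; 12(p^{2}-1).
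\end{equation*}
In particular ${\CC}_{1}({\X})\simeq{\Z}/(p^{2}-1)$ after inverting $30$,
and ${\CC}_{1}({\X})\ne 0$ for all $p\geq 13$.
\end{theorem}

Two points are left open.
We do not determine the exact powers of $2, 3, 5$ in $m_{p}$.
We also do not know whether the factor $e(cN)$ in Theorem \ref{thm: general}
can be dropped when $k>0$.

Theorems \ref{thm: symplectic} and \ref{thm: general} build on two ideas of Ma:
joining two cusps by a product of modular varieties (\cite{Ma1}),
and removing torsion from $0$-cycles by the theorems of Roitman and Margulis (\cite{Ma2}).
We take for the first factor of the product a tube domain of higher rank instead of a modular curve,
and control the resulting multiplicities uniformly in the level.
This is done in \S\ref{sec: symplectic} and \S\ref{sec: general}.

Theorem \ref{thm: paramodular} is proved in \S\ref{sec: paramodular} by reduction modulo $p$.
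Both divisibilities come from a reciprocity law
between the cusps of the generic fiber and the nodes of the special fiber.
The model is the specialization of the cusps of $X_{0}(p)$ to the component group of its Jacobian (\cite{Maz}).
Vanishing cycles and component groups of paramodular threefolds were studied by van Hoften \cite{vH},
and bad reduction is used in \cite{S-S} to bound from below the order of modified diagonal cycles.

Varieties and Chow groups are taken over ${\C}$ unless another base is specified.
Chow groups have integer coefficients and follow the conventions of \cite{Fu}.
We use freely that a holomorphic map of modular varieties induced by a homomorphism of groups
extends to the Baily-Borel compactifications (\cite{K-K}).

\section{The symplectic case}\label{sec: symplectic}

This section contains the proof of Theorem \ref{thm: symplectic}.
Put $X_{N}=X_{\Gamma_{N}}$.
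A primitive isotropic sublattice $I\subset\Lambda$ of rank $r$ defines a cusp $Z_{I}\subset X_{N}$.
Its open stratum is the quotient of the Siegel space of $I^{\perp}/I$
by the stabilizer of $I$ in $\Gamma_{N}$.
The group ${\Sp}(\Lambda)$ acts on $X_{N}$ and permutes these cusps transitively.

We fix a symplectic basis $e_{1},\dots,e_{g},f_{1},\dots,f_{g}$ and set
\begin{equation*}
I=\langle e_{1},\dots,e_{r}\rangle, \quad J=\langle f_{1},\dots,f_{r}\rangle, \quad
\Lambda'=I\oplus J, \quad \Lambda''=(\Lambda')^{\perp}.
\end{equation*}

\subsection{Principal level}

Let $X', X''$ be the Satake compactifications of principal level $N$ for $\Lambda', \Lambda''$,
and $p_{I}, p_{J}\in X'$ the $0$-dimensional cusps given by $I, J$.
The splitting $\Lambda=\Lambda'\perp\Lambda''$ induces a morphism
$f\colon X'\times X''\to X_{N}$.
The stabilizer of $I$ in $\Gamma_{N}$ acts on $I^{\perp}/I\simeq\Lambda''$
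through the principal congruence subgroup of level $N$.
Hence $f$ maps $p_{I}\times X''$ birationally onto $Z_{I}$, and likewise for $J$.

Put $\epsilon=1$ if $r\geq 2$ and $\epsilon=e(N)$ if $r=1$.
Then $\epsilon[p_{I}]=\epsilon[p_{J}]$ in $CH_{0}(X')$.
For $r=1$ this is the definition of $e(N)$.
For $r\geq 2$ it follows from \cite[Theorem 1.1]{Ma2},
or from Lemma \ref{lem: points} below.
Pulling back to $X'\times X''$ and applying $f_{\ast}$, we get
\begin{equation*}
\epsilon[Z_{I}]=\epsilon[Z_{J}] \quad \text{in } CH_{k}(X_{N}).
\end{equation*}
This class is therefore fixed by the stabilizers of both $I$ and $J$ in ${\Sp}(\Lambda)$.
They contain the matrices
$\left(\begin{smallmatrix}1&B\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\B&1\end{smallmatrix}\right)$ respectively,
for all symmetric integral $B$, and these matrices generate ${\Sp}(\Lambda)$.
So $\epsilon[Z_{I}]$ is ${\Sp}(\Lambda)$-invariant, which proves (1).

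\subsection{Other levels}

Assertion (2) follows from (1) and the next lemma,
which holds for modular varieties of any type.

\begin{lemma}\label{lem: descent}
Let $\Gamma'$ be a normal subgroup of $\Gamma$ of index $d$,
and $q\colon X_{\Gamma'}\to{\X}$ the projection.
Then $d\cdot{\CC}_{k}({\X})\subset q_{\ast}{\CC}_{k}(X_{\Gamma'})$.
\end{lemma}

\begin{proof}
Since $q$ is the quotient by $\Gamma/\Gamma'$,
each cusp of $X_{\Gamma'}$ maps to its image with degree dividing $d$.
Thus $d$ times any combination of cusps of ${\X}$ is the pushforward of a combination of cusps.
Moreover $q_{\ast}$ preserves the degree of cycles.
\end{proof}

\subsection{Sharpness}

We prove (3).
The obstruction is local at the generic point of a cusp;
it is an index in the sense of \cite{G-L-L}.

Let $2\leq r<g$ and let $m>r+1$ be a prime.
Choose a prime $N\equiv 1 \bmod m$ and $\zeta\in{\F}_{N}^{\times}$ of order $m$.
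Let $\gamma\in{\Sp}(\Lambda/N\Lambda)$ be a diagonal element with eigenvalues
$(\zeta,\dots,\zeta,\zeta^{1-r})$ on $I$, their inverses on $J$,
and $\zeta^{\pm1}$ on $\Lambda''$.
Let $\Gamma<{\Sp}(\Lambda)$ be the inverse image of $\langle\gamma\rangle$,
so that $[\Gamma:\Gamma_{N}]=m$.

Since $\gamma$ lifts to ${\SL}(I)\times{\Sp}(\Lambda'')$,
it preserves $Z_{I}$ and $Z_{J}$, and it acts nontrivially on both.
Their images $\bar{Z}_{I}, \bar{Z}_{J}\subset{\X}$ are therefore distinct cusps of equal degree,
and $Z_{I}\to\bar{Z}_{I}$ has degree $m$.
The following claim shows that $[\bar{Z}_{I}]-[\bar{Z}_{J}]\ne0$.

\begin{claim}
Let $S\subset{\X}$ be a subvariety of dimension $k+1$ and $\varphi\in{\C}(S)^{\times}$.
The coefficient of $\bar{Z}_{I}$ in $\dv(\varphi)$ is divisible by $m$.
\end{claim}

\begin{proof}
The coefficient is $\sum_{E}\mathrm{ord}_{E}(\varphi)\deg(E/\bar{Z}_{I})$,
where $E$ runs over the prime divisors above $\bar{Z}_{I}$ in the normalization of $S$.
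Suppose that $\deg(E/\bar{Z}_{I})$ is prime to $m$ for some $E$.
Take a component $\tilde{S}\subset X_{N}$ of the inverse image of $S$,
and a prime divisor $\tilde{E}$ above $E$ in the normalization of $\tilde{S}$.
The map $\tilde{E}\to\bar{Z}_{I}$ factors through $Z_{I}$,
so $m$ divides $\deg(\tilde{E}/E)$.
This forces both $\tilde{S}$ and $\tilde{E}$ to be $\gamma$-stable.

The generic point of $\tilde{S}$ lies in the stratum of some $I'\subset I$ of rank $s<r$.
This stratum is $\gamma$-stable, so a lift of $\gamma$ to ${\Sp}(\Lambda)$ preserves $I'$.
Its determinant on $I'$ is $\pm1$.
If $s>0$, this determinant is congruent to $\zeta^{s}$ or $\zeta^{s-r}$ modulo $N$,
which is impossible.
Hence $\tilde{S}$ meets the interior of $X_{N}$.

Now take an ${\Sp}(\Lambda)$-equivariant toroidal compactification of level $N$.
The normalization of $\tilde{S}$ maps to it rationally and $\gamma$-equivariantly,
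and this map is defined at the generic point of $\tilde{E}$.
The image of that point lies in a $\gamma$-stable toroidal stratum above the stratum of $I$.
Such strata are indexed by the cones of the fan in $\mathrm{Sym}^{2}I_{\R}$
with positive definite interior,
modulo the level $N$ subgroup of ${\GL}(I)$.
Thus one of these cones is preserved by an element of ${\GL}(I)$ congruent to $\gamma|_{I}$.
That element has finite order, and its order is divisible by $m$.
But ${\GL}_{r}({\Z})$ has no element of prime order $m>r+1$.
\end{proof}

Theorem \ref{thm: symplectic} is now proved.

\section{The general case}\label{sec: general}

We turn to Theorem \ref{thm: general}.
Let ${\D}$ be the symmetric domain of $G$.
Rational boundary components of ${\D}$ correspond to maximal parabolic ${\Q}$-subgroups of $G$,
and those of a given dimension form one $G({\Q})$-orbit (\cite{B-B}).

Let $P^{+}, P^{-}$ be opposite maximal parabolic ${\Q}$-subgroups,
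with boundary components $F^{\pm}$ and common Levi subgroup $L$.
Let $U^{\pm}$ be the centers of their unipotent radicals.
We write $G'$ for the subgroup generated by $U^{+}$ and $U^{-}$,
and $M$ for the derived group of the connected centralizer of $G'$ in $L$.
Both are defined over ${\Q}$, and $M$ is normal in $L$.
The structure theory of boundary components
(\cite[Chapter III]{AMRT}, \cite[Chapter III]{Sa}) gives the following.
\begin{itemize}
\item[(a)] The group $G'$ is ${\Q}$-almost simple.
Its symmetric space ${\D}'$ is the tube domain over a self-adjoint cone $C\subset U^{+}({\R})$,
and $P^{\pm}\cap G'$ are the stabilizers of two rational boundary points $p^{\pm}$ of ${\D}'$.
\item[(b)] Let ${\D}''$ be the symmetric space of $M$.
The homomorphism $G'\times M\to G$ induces a holomorphic embedding ${\D}'\times{\D}''\to{\D}$,
whose extension to the boundary maps $p^{\pm}\times{\D}''$ isomorphically onto $F^{\pm}$.
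\end{itemize}
In \S\ref{sec: symplectic} we had $G'={\Sp}(\Lambda'_{\Q})$ and $M={\Sp}(\Lambda''_{\Q})$.

A rational point $u\in C$ extends uniquely to an $\mathfrak{sl}_{2}$-triple
whose semisimple element is tangent to the split center of $L$.
By uniqueness the triple is rational.
It defines a ${\Q}$-homomorphism
\begin{equation}\label{eqn: SL2}
{\SL}_{2}\to G'
\end{equation}
which induces the map $\tau\mapsto\tau u$ from the upper half plane to ${\D}'$
and sends $\infty, 0$ to $p^{+}, p^{-}$.

\subsection{Opposite cusps}

The first lemma is proved by the argument of \cite[\S2.2]{Ma2}.

\begin{lemma}\label{lem: points}
Suppose $\dim U^{+}\geq 2$.
Let $X'$ be the Baily-Borel compactification for a congruence subgroup $\Gamma'$ of $G'$.
Then $[p^{+}]=[p^{-}]$ in $CH_{0}(X')$.
\end{lemma}

\begin{proof}
By pushforward we may take $\Gamma'$ neat.
Let $\tilde{X}'\to X'$ be a projective resolution which is an isomorphism over $\Gamma'\backslash{\D}'$.
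From \eqref{eqn: SL2} we get a morphism from a congruence modular curve to $\tilde{X}'$,
sending two cusps to points $\tilde{p}^{\pm}$ above $p^{\pm}$.
By the Manin-Drinfeld theorem, $[\tilde{p}^{+}]-[\tilde{p}^{-}]$ is torsion.

A symmetric tube domain of dimension $\geq2$ has rank $\geq 2$.
So $\Gamma'$ is an irreducible lattice of higher rank, and has finite abelianization (\cite{Mar}).
As $\Gamma'$ surjects onto $\pi_{1}(\tilde{X}')$, the Albanese variety of $\tilde{X}'$ is zero.
By Roitman's theorem \cite{Ro} the torsion of $CH_{0}(\tilde{X}')$ injects into the Albanese variety.
Hence $[\tilde{p}^{+}]=[\tilde{p}^{-}]$, and we push forward to $X'$.
\end{proof}

For a ${\Q}$-subgroup $R\subset G$ put $R_{N}=\Gamma_{N}\cap R({\Q})$.
We need two elementary facts. First,
\begin{equation}\label{eqn: index}
[R_{N}:R_{bN}]\leq b^{n^{2}} \quad \text{for all } b, N.
\end{equation}
Second, for a ${\Q}$-homomorphism $\varphi\colon R\to R'$ between subgroups of special linear groups,
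there is $b\geq1$ such that
\begin{equation}\label{eqn: level}
\varphi(R_{bN})\subset R'_{N} \quad \text{for all } N.
\end{equation}
Indeed, the entries of $\varphi(\gamma)-1$ are rational polynomials without constant term
in the entries of $\gamma-1$, and we can take for $b$ a common denominator.

Let $Z^{\pm}$ be the cusps of $X_{N}=X_{\Gamma_{N}}$ given by $P^{\pm}$,
and let $d^{\pm}(N)$ be the degree of $M_{N}\backslash F^{\pm}\to P^{\pm}_{N}\backslash F^{\pm}$.
Put $\epsilon=1$ if $\dim U^{+}\geq2$.
Otherwise put $\epsilon=e(bN)$, where $b$ satisfies \eqref{eqn: level} for the homomorphism \eqref{eqn: SL2}.

\begin{proposition}\label{prop: opposite}
We have $\epsilon\, d^{+}(N)[Z^{+}]=\epsilon\, d^{-}(N)[Z^{-}]$ in $CH_{k}(X_{N})$.
\end{proposition}

\begin{proof}
Let $X', X''$ be the Baily-Borel compactifications of
$G'_{N}\backslash{\D}'$ and $M_{N}\backslash{\D}''$.
We have $\epsilon[p^{+}]=\epsilon[p^{-}]$ in $CH_{0}(X')$,
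by Lemma \ref{lem: points} in the first case
and by pushforward along $X(bN)\to X'$ in the second.
By (b) there is a morphism $X'\times X''\to X_{N}$
which maps $p^{\pm}\times X''$ onto $Z^{\pm}$ with degree $d^{\pm}(N)$.
Pull back to $X'\times X''$ and push forward to $X_{N}$.
\end{proof}

\subsection{The multiplicities}

This is where we use that $G$ is simply connected.

\begin{lemma}\label{lem: bounded}
The numbers $d^{\pm}(N)$ are bounded independently of $N$.
\end{lemma}

\begin{proof}
Write $P=P^{\pm}$ and $F=F^{\pm}$.
We must bound the index of the image of $M_{N}$ in the image of $P_{N}$ in $\mathrm{Aut}(F)$.

Let $S$ be the connected center of $L$ and $P'$ the derived group of $P$.
The group $[L,L]$ is simply connected, so $M$ is a direct factor of it.
This gives a projection $\pi\colon P'\to M$.
Both $\mathrm{Ker}(\pi)$ and $S$ act trivially on $F$.
Since $S\to P/P'$ is an isogeny, there are an integer $a\geq 1$ and
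a ${\Q}$-homomorphism $\sigma\colon P\to S$ with $\gamma^{a}\sigma(\gamma)^{-1}\in P'$ for all $\gamma\in P$.
Choose $b$ satisfying \eqref{eqn: level} for both $\pi$ and $\sigma$.

The abelian group $P_{1}/P'_{1}$ is finitely generated, say by $\rho$ elements,
and then so is each of its subgroups.
For $\gamma\in P_{bN}$ we have $\sigma(\gamma)\in S_{N}$, hence $\gamma^{a}\in S_{N}P'_{N}$.
So the image of $P_{bN}$ in $P_{N}/S_{N}P'_{N}$ has order at most $a^{\rho}$,
and \eqref{eqn: index} gives
\begin{equation*}
[P_{N}:S_{N}P'_{N}]\leq a^{\rho}b^{n^{2}}.
\end{equation*}
Finally $P'_{bN}$ acts on $F$ through $\pi(P'_{bN})\subset M_{N}$.
Using \eqref{eqn: index} again, we get $d^{\pm}(N)\leq a^{\rho}b^{2n^{2}}$.
\end{proof}

\subsection{Arbitrary pairs of cusps}

Consider the graph whose vertices are the parabolic ${\Q}$-subgroups of the $k$-dimensional
rational boundary components, two vertices being joined when they are opposite.
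Being opposite to a given parabolic subgroup is a nonempty Zariski open condition,
and $G({\Q})$ is Zariski dense in $G$.
So any two vertices have a common neighbor.

The group $\Gamma_{1}$ is finitely generated and has finitely many orbits on the vertices.
Fix a vertex $P_{0}$.
Choose a finite connected subgraph $\mathcal{G}$ which meets every orbit
and contains $P_{0}$ and its translates by a finite set of generators.
Then $\Gamma_{1}\cdot\mathcal{G}$ is connected and contains all vertices.

Let $s$ be the number of edges of $\mathcal{G}$.
By Lemma \ref{lem: bounded} there is a common multiple $B$ of the numbers $d^{\pm}(N)$,
for all edges of $\mathcal{G}$ and all $N$.
In the Heisenberg case we use one $b$ for all these edges, so that $\epsilon$ does not depend on the edge.
Since $\Gamma_{1}$ acts on $X_{N}$, Proposition \ref{prop: opposite} holds
with the same coefficients on all translates of an edge.

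For a vertex $P$ let $Z_{P}\subset X_{N}$ be its cusp, and set
\begin{equation*}
w(P)=B^{s+1}\deg Z_{P_{0}}/\deg Z_{P}.
\end{equation*}
This depends only on the $\Gamma_{1}$-orbit of $P$.
Along an edge we have $d^{+}\deg Z^{+}=d^{-}\deg Z^{-}$.
Following a path in $\mathcal{G}$ from $P_{0}$, we see that $w(P)$ is an integer with
$B\mid w(P)\mid B^{2s+1}$.
On each edge of $\Gamma_{1}\cdot\mathcal{G}$
the numbers $w(P^{+})/d^{+}$ and $w(P^{-})/d^{-}$ are thus equal integers.
By Proposition \ref{prop: opposite}, the class
\begin{equation*}
z=\epsilon\, w(P)[Z_{P}]
\end{equation*}
does not depend on $P$.

It follows that $\epsilon B^{2s+1}{\CC}_{k}(X_{N})\subset{\Z}z$.
As $\deg z>0$, the group ${\CC}_{k}(X_{N})$ is killed by $\epsilon B^{2s+1}$.
Take for $c$ a common multiple of the numbers $b$ and $B^{2s+1}$ for the finitely many $k$,
and note that $e(bN)$ divides $e(cN)$.
Theorem \ref{thm: general} now follows from Lemma \ref{lem: descent}.

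\section{The paramodular case}\label{sec: paramodular}

It remains to prove Theorem \ref{thm: paramodular}.
Let $X$ be the Satake compactification for the full group of the lattice of type $(1,p)$.
It has two $1$-dimensional cusps $Z_{1}$ and $Z_{p}$,
where $Z_{d}$ belongs to the isotropic lines $I$ with $I^{\perp}/I$ of type $(d)$ (see \cite{H-K-W}).
Both have normalization $X(1)$, so the Hodge class $\lambda$ has degree $1/12$ on each.
Hence ${\CC}_{1}(X)$ is generated by $[Z_{p}]-[Z_{1}]$.

We describe an integral model in \S\ref{ssec: model} and prove the reciprocity law in \S\ref{ssec: reciprocity}.
The upper bound for $m_{p}$ is obtained in \S\ref{ssec: upper},
and the lower bound in \S\ref{ssec: nodes} and \S\ref{ssec: lower}.

\subsection{The integral model}\label{ssec: model}

Let $W=W(\overline{\F}_{p})$, with fraction field $K$, and fix an isomorphism $\bar{K}\simeq{\C}$.
Let $n\in\{3,4\}$ and $H={\Sp}_{4}({\Z}/n)$.
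Let ${\Y}$ be the moduli scheme over $W$ of abelian surfaces $A$
with a polarization $\phi\colon A\to A^{\vee}$ of degree $p^{2}$ and a symplectic level $n$ structure.
Write $Y$ and ${\Y}_{s}$ for its generic and special fibers.
Let $X_{n}$ be the Satake compactification of $Y_{\C}$.
The projection $q\colon X_{n}\to X$ is the quotient by $H/\pm1$.
This map and the cusps $Z_{1}, Z_{p}$ are defined over $K$.

We use the following known results.
\begin{itemize}
\item[(A)] (\cite{dJ}, \cite{Yu2})
The scheme ${\Y}$ is regular, flat and quasi-projective over $W$.
It is smooth outside the finite set $\Sigma\subset{\Y}_{s}$
where $\mathrm{Ker}(\phi)\simeq\alpha_{p}\times\alpha_{p}$.
The points of $\Sigma$ are ordinary double points of ${\Y}_{s}$.
\item[(B)] (\cite{K-O}, \cite[\S4, \S5]{Yu1})
We have $|\Sigma|=|H|(p^{2}-1)/5760$.
The number $t$ of $H$-orbits in $\Sigma$ is the class number of
the non-principal genus of binary quaternion hermitian lattices of discriminant $p$.
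\item[(C)] (\cite{Ib})
The space of paramodular cusp forms of weight $3$ and level $p$ has dimension $t-1$.
\item[(D)] (\cite{La})
There is a toroidal compactification ${\Yb}$ of ${\Y}$, normal, flat and projective over $W$,
over which $\phi$ extends to an isogeny of semi-abelian schemes
$\mathcal{A}\to\mathcal{A}^{\vee}$.
\end{itemize}

Let $\omega, \omega'$ be the Hodge bundles of $\mathcal{A}, \mathcal{A}^{\vee}$.
The map $\phi^{\ast}\colon\omega'\to\omega$ is an isomorphism on the generic fiber of ${\Yb}$.

\begin{lemma}\label{lem: phi}
The map $p^{-1}\det\phi^{\ast}\colon\det\omega'\to\det\omega$ is an isomorphism on ${\Yb}$.
The entries of $\phi^{\ast}$ generate the ideal of the reduced subscheme $\Sigma$.
At a point of $\Sigma$ they identify ${\Y}$, \'etale locally,
with the scheme of $2\times2$ matrices of determinant $p$.
\end{lemma}

\begin{proof}
By \cite{dJ}, ${\Y}$ is \'etale locally the scheme of isotropic planes $E\subset W^{4}$
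for the alternating form with $(e_{1},e_{2})=p$, $(e_{3},e_{4})=1$ and
$\langle e_{1},e_{2}\rangle\perp\langle e_{3},e_{4}\rangle$.
Here $E$ is the Hodge filtration, and $\phi^{\ast}$ is the map $E\to(W^{4}/E)^{\vee}$ given by the form.
The points of $\Sigma$ correspond to the radical $\langle e_{1},e_{2}\rangle$ modulo $p$.
Near it, $E$ has a basis $e_{i}+x_{i1}e_{3}+x_{i2}e_{4}$ ($i=1,2$) subject to $\det(x_{ij})=-p$,
and the entries of $\phi^{\ast}$ are the $\pm x_{ij}$.
Any other point of the special fiber is equivalent to $\langle e_{1},e_{3}\rangle$,
and near it $\phi^{\ast}$ has matrix $\mathrm{diag}(p,1)$.
This proves the lemma over ${\Y}$.

A closed point $y$ of ${\Yb}-{\Y}$ is the reduction of a point of $Y(K')$ for some finite extension $K'/K$.
Consider the Raynaud extensions of the corresponding abelian surface and of its dual (\cite[Chapters II, III]{F-C}).
On them $\phi$ induces an isogeny of tori, of some degree $d$,
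and a polarization of degree $p^{2}/d^{2}$ of the abelian part.
If the torus has rank $2$, then $\phi^{\ast}$ is an integer matrix of determinant $\pm p$.
If it has rank $1$, then $\phi^{\ast}$ is triangular with diagonal entries $1$ and $p$, up to order and units.
In both cases $\phi^{\ast}(y)\ne0$, and $p^{-1}\det\phi^{\ast}$ has valuation $0$ at the $K'$-point.
Taking $y$ general in a component of ${\Yb}_{s}$ contained in the boundary, if there is one,
we see that $p^{-1}\det\phi^{\ast}$ has no zero or pole along that component.
Its divisor is therefore zero, and we conclude by normality.
\end{proof}

Let $\tilde{\Y}_{s}\to{\Yb}_{s}$ be the blow-up of $\Sigma$,
with exceptional divisor $Q=\sum_{x\in\Sigma}Q_{x}$.
By Lemma \ref{lem: phi}, $\phi^{\ast}$ induces on $\tilde{\Y}_{s}$
a map $\omega'\to\omega(-Q)$ of constant rank $1$.
So we have line bundles $\mathcal{K}, \mathcal{L}, \mathcal{N}$ and exact sequences
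\begin{equation}\label{eqn: sequences}
0\to\mathcal{K}\to\omega'\to\mathcal{L}(-Q)\to0, \qquad
0\to\mathcal{L}\to\omega\to\mathcal{N}\to0.
\end{equation}
The quadric $Q_{x}$ parametrizes matrices of rank $1$ up to scalars.
Taking image and kernel identifies it with ${\proj}^{1}\times{\proj}^{1}$, and
\begin{equation}\label{eqn: quadric}
\mathcal{L}|_{Q_{x}}=\mathcal{O}(-1,0), \quad
\mathcal{N}|_{Q_{x}}=\mathcal{O}(1,0), \quad
\mathcal{O}(Q)|_{Q_{x}}=\mathcal{O}(-1,-1).
\end{equation}
On ${\Yb}-\Sigma$, writing $i$ for the inclusion of the special fiber, we also have
\begin{equation}\label{eqn: coker}
0\to\omega'\xrightarrow{\phi^{\ast}}\omega\to i_{\ast}\mathcal{N}\to0.
\end{equation}

Let $V$ be a Weil divisor on the special fiber, with strict transform $\tilde{V}$.
We define its \textit{local class} at $x\in\Sigma$ by
\begin{equation*}
v_{x}(V)=a-b, \qquad \text{where } \mathcal{O}(\tilde{V})|_{Q_{x}}=\mathcal{O}(a,b).
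\end{equation*}
It depends only on the line bundle $\mathcal{O}(V)$ on ${\Y}_{s}^{\circ}={\Y}_{s}-\Sigma$.
The line bundle $\mathcal{N}$ has local class $1$ at every $x$.

\subsection{A reciprocity law}\label{ssec: reciprocity}

By a \textit{chain} on ${\Y}$ we mean a finite formal sum $\xi=\sum_{j}(S_{j},f_{j})$,
where $S_{j}\subset{\Y}$ is a prime divisor and $f_{j}$ is a nonzero rational function on $S_{j}$.
Suppose that the codimension $2$ cycle $\dv(\xi)=\sum_{j}\dv(f_{j})$ is supported on ${\Y}_{s}$.
Then the divisor of $\xi_{\C}$ on $X_{n}$ is supported on the boundary.
Its pushforward to $X$ is rationally trivial, hence of degree $0$, so it equals
\begin{equation*}
\mu(\xi)\,(Z_{p}-Z_{1})
\end{equation*}
for an integer $\mu(\xi)$. By construction $m_{p}$ divides $\mu(\xi)$.

\begin{proposition}\label{prop: reciprocity}
If $V=\dv(\xi)$ is supported on ${\Y}_{s}$, then
\begin{equation*}
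\mu(\xi)=-12\sum_{x\in\Sigma}v_{x}(V).
\end{equation*}
\end{proposition}

\begin{proof}
The complex $\omega'\to\omega$ on ${\Yb}$ is exact off the special fiber.
The degree $2$ part of its localized Chern character (\cite[\S18.1, \S20.1]{Fu}),
followed by the degree of $0$-cycles on ${\Yb}_{s}$,
is a ${\Q}$-valued homomorphism $\delta$ on codimension $2$ cycles of ${\Yb}$.
It vanishes on rationally trivial cycles.
We evaluate it on the two kinds of prime cycles $T$ that occur in the divisor of $\xi$ on ${\Yb}$.

(1) Let $T\subset{\Yb}_{s}$.
Then $\delta(T)$ is the degree of $\ch_{2}(\omega)-\ch_{2}(\omega')$ on $T$,
or equivalently on its strict transform $\tilde{T}$.
Put $l=c_{1}(\mathcal{L})$ and $\nu=c_{1}(\mathcal{N})$.
Since $\det\omega'\simeq\det\omega$, the sequences \eqref{eqn: sequences} give $c_{1}(\mathcal{K})=\nu+Q$.
Hence
\begin{equation*}
\ch_{2}(\omega)-\ch_{2}(\omega')
=\tfrac{1}{2}\bigl(l^{2}+\nu^{2}-(\nu+Q)^{2}-(l-Q)^{2}\bigr)=Q\cdot(l-\nu-Q).
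\end{equation*}
By \eqref{eqn: quadric}, $l-\nu-Q$ restricts to $\mathcal{O}(-1,1)$ on $Q_{x}$.
Therefore $\delta(T)=\sum_{x}v_{x}(T)$.
This is zero if $T$ lies in the boundary.

(2) Let $T$ be the closure of a curve $C$ in the boundary of the generic fiber.
Then $T$ misses $\Sigma$.
The special fiber is a principal divisor, so \eqref{eqn: coker} gives
$\delta(T)=\deg(\mathcal{N}|_{T_{s}})$ (\cite[Corollary 18.1.2]{Fu}).
To compute this we may replace $T$ by a finite normal cover
on which the generic toric parts of $\mathcal{A}$ and $\mathcal{A}^{\vee}$ are split.
They extend to subtori $D\subset\mathcal{A}$ and $D'\subset\mathcal{A}^{\vee}$ over $T$ (\cite[I.2.9]{F-C}).
The map $\phi^{\ast}$ respects the sequence
\begin{equation*}
0\to\omega_{\mathcal{A}/D}\to\omega\to\omega_{D}\to0
\end{equation*}
and its analogue for $\omega'$.
The bundles $\omega_{D'}, \omega_{D}$ are trivial,
and the map between them is a constant integer matrix of determinant $\pm1$ or $\pm p$.

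If the determinant is $\pm p$, then $\mathcal{N}|_{T_{s}}$ is the cokernel of this matrix.
It is trivial, and $\delta(T)=0$.
If the determinant is $\pm1$, then $D$ has rank $1$ and
$\mathcal{N}\simeq\omega_{\mathcal{A}/D}\simeq\det\omega$ on $T_{s}$.
Thus $\delta(T)=\deg(\lambda|_{C})$.
The second case occurs exactly when the generic abelian part on $C$
is an elliptic curve with a polarization of type $(p)$,
that is, when $C$ maps generically to the open stratum of $Z_{p}$.
So in all cases $12\,\delta(T)$ is the coefficient of $Z_{p}$ in the pushforward of $C_{\C}$ to $X$.

Applying $\delta$ to the divisor of $\xi$ on ${\Yb}$, we obtain
$\sum_{x}v_{x}(V)+\mu(\xi)/12=0$.
\end{proof}

\subsection{The upper bound}\label{ssec: upper}

Put $\kappa=27$ if $n=3$, and $\kappa=64$ if $n=4$.
The next lemma follows an argument of Ekedahl and van der Geer \cite{E-G}.

\begin{lemma}\label{lem: c2}
We have $\kappa\,c_{2}(\omega)=\kappa\,c_{2}(\omega')=0$ in $CH^{2}({\Y})$.
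\end{lemma}

\begin{proof}
Let $\pi\colon A\to{\Y}$ be the universal surface.
The level structure provides a line bundle $\mathcal{P}$ on $A$,
of order $3$ if $n=3$ and of order $2$ if $n=4$,
which is nontrivial on every fiber.
Thus $R\pi_{\ast}\mathcal{P}=0$.
As $A$ is regular of dimension $6$, the element $u=[\mathcal{P}]-1$ of $K_{0}(A)$ satisfies $u^{7}=0$.
The relation $(1+u)^{3}=1$ gives $u^{7}=-27u$, and the relation $(1+u)^{2}=1$ gives $u^{7}=64u$.
So $\kappa u=0$, and therefore $\kappa[R\pi_{\ast}\mathcal{O}_{A}]=0$ in $K_{0}({\Y})$.

Now $[R\pi_{\ast}\mathcal{O}_{A}]=1-[\omega'^{\vee}]+[\det\omega'^{\vee}]$
has total Chern class $1-c_{2}(\omega')+\cdots$.
Hence $\kappa\,c_{2}(\omega')=0$.
The same argument for $A^{\vee}$ applies to $\omega$.
\end{proof}

Choose a Weil divisor $V$ on ${\Y}_{s}$ with $\mathcal{O}(V)\simeq\mathcal{N}$ on ${\Y}_{s}^{\circ}$.
Riemann-Roch without denominators (\cite[\S15.3, \S20.1]{Fu}),
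applied to \eqref{eqn: coker}, gives
\begin{equation*}
[V]=c_{2}(\omega')-c_{2}(\omega) \quad \text{in } CH^{2}({\Y}-\Sigma)=CH^{2}({\Y}).
\end{equation*}
By Lemma \ref{lem: c2} there is a chain $\xi$ with $\dv(\xi)=\kappa V$.
Proposition \ref{prop: reciprocity} shows that $\mu(\xi)=-12\kappa|\Sigma|$.

We have $|H|=9\cdot5760$ for $n=3$, and $|H|=128\cdot5760$ for $n=4$.
By (B), $m_{p}$ divides both $12\cdot3^{5}(p^{2}-1)$ and $12\cdot2^{13}(p^{2}-1)$.
Hence $m_{p}\mid12(p^{2}-1)$.

\subsection{Local classes at the nodes}\label{ssec: nodes}

Let $\ell\ne p$ be a prime.
For $x\in\Sigma$ let $U_{x}$ be the punctured spectrum of the henselization of ${\Y}$ at $x$.
Its special fiber $U_{x,s}$ has the cohomology of the punctured cone over $Q_{x}$.
Thus $H^{3}(U_{x,s},{\Q}_{\ell})$ has dimension $1$, and
\begin{equation*}
H^{2}(U_{x,s},{\Z}_{\ell}(1))=H^{2}(Q_{x},{\Z}_{\ell}(1))/\mathcal{O}(1,1)\simeq{\Z}_{\ell},
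\end{equation*}
in such a way that the class of a divisor $V$ is $v_{x}(V)$.
The Milnor fiber $U_{x,\bar{K}}$ has cohomology ${\Z}_{\ell}$ in degree $0$,
${\Z}_{\ell}(-2)$ in degree $3$, and $0$ in other degrees.
The inertia group $\mathrm{Gal}(\bar{K}/K)$ acts trivially on it (\cite[XV]{SGA7}).

\begin{lemma}\label{lem: divisible}
Let $K'/K$ be an extension of degree $e$, with ring of integers $W'$.
Let $V$ be a Weil divisor on ${\Y}_{s}$ which is rationally trivial as a cycle on ${\Y}_{W'}$.
Then $v_{x}(V)\in e{\Z}_{\ell}$ for all $x\in\Sigma$.
\end{lemma}

\begin{proof}
The scheme ${\Y}_{W'}-\Sigma$ is smooth over $W'$, and the cycle class of $V$ on it vanishes.
By the Gysin sequence
\begin{equation*}
H^{3}(U_{x,K'},{\Z}_{\ell}(2))\xrightarrow{\mathrm{res}'}
H^{2}(U_{x,s},{\Z}_{\ell}(1))\to H^{4}(U_{x,W'},{\Z}_{\ell}(2)),
\end{equation*}
$v_{x}(V)$ lies in the image of $\mathrm{res}'$.
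The fields $K$ and $K'$ have $\ell$-cohomological dimension $1$.
By the Hochschild-Serre spectral sequence,
both $H^{3}(U_{x,K},{\Z}_{\ell}(2))$ and $H^{3}(U_{x,K'},{\Z}_{\ell}(2))$
map isomorphically to $H^{3}(U_{x,\bar{K}},{\Z}_{\ell}(2))$.
So every class over $K'$ is pulled back from $K$.
The extension is totally ramified, so this pullback multiplies residues by $e$.
\end{proof}

The next lemma is the only place where automorphic forms are used.

\begin{lemma}\label{lem: ramified}
The inertia invariants have codimension at least $t-1$ in $H^{3}_{c}(Y_{\bar{K}},{\Q}_{\ell})^{H}$.
\end{lemma}

\begin{proof}
This space surjects onto the inner cohomology $H^{3}_{!}$ of the paramodular threefold of level $p$.
We use the description of $H^{3}_{!}$ as a Galois module,
due to Taylor, Laumon and Weissauer and recalled in \cite[\S2, \S3]{vH}.
Each member of a Hecke eigenbasis of the paramodular cusp forms of weight $3$ and level $p$
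contributes one constituent to $H^{3}_{!}$.
There are no Yoshida lifts among these forms, so two cases occur.

If the form is of general type, the constituent is its $4$-dimensional Galois representation.
The automorphic representation is ramified at $p$,
because ${\Sp}_{4}({\Z})$ has no cusp form of weight $3$.
By local-global compatibility (\cite[Theorem 3.5]{Mo}), so is the Galois representation.
If the form is of Saito-Kurokawa type, the constituent is the $2$-dimensional representation
of an elliptic newform of weight $4$ and level $p$, which is also ramified at $p$.

By (C) we obtain $t-1$ constituents with nontrivial inertia action.
\end{proof}

\begin{lemma}\label{lem: constant}
If $V$ is an $H$-invariant Weil divisor on ${\Y}_{s}$, then $v_{x}(V)$ does not depend on $x\in\Sigma$.
\end{lemma}

\begin{proof}
We use coefficients ${\Q}_{\ell}$ and omit Tate twists.
Let $R\Psi$ be the complex of nearby cycles on ${\Y}_{s}$.
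It is constant on ${\Y}_{s}^{\circ}$, and
$H^{3}_{c}({\Y}_{s},R\Psi)\simeq H^{3}_{c}(Y_{\bar{K}})$ by \cite{L-S}.
Hence there is an exact sequence, equivariant for $H$ and for inertia,
\begin{equation*}
H^{3}_{c}({\Y}_{s}^{\circ})\to H^{3}_{c}(Y_{\bar{K}})\xrightarrow{\alpha}
\bigoplus_{x\in\Sigma}H^{3}(U_{x,\bar{K}})\xrightarrow{\beta}H^{4}_{c}({\Y}_{s}^{\circ}).
\end{equation*}
Take $H$-invariants.
Inertia acts trivially on the first term, so $\alpha$ has rank at least $t-1$ by Lemma \ref{lem: ramified}.
The third term has dimension at most $t$.
Thus $\beta$ has rank at most $1$ on $H$-invariants.

Let $j\colon{\Y}_{s}^{\circ}\to{\Y}_{s}$ be the inclusion.
The adjunction map $R\Psi\to Rj_{\ast}{\Q}_{\ell}$ factors $\beta$ as
\begin{equation*}
\bigoplus_{x}H^{3}(U_{x,\bar{K}})\to\bigoplus_{x}H^{3}(U_{x,s})\to H^{4}_{c}({\Y}_{s}^{\circ}).
\end{equation*}
The cokernel of the first map embeds in $\bigoplus_{x}H^{4}_{\{x\}}(R\Psi)$,
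which is dual to $\bigoplus_{x}H^{2}(U_{x,\bar{K}})=0$.
So the first map is surjective.
The second map is Poincar\'e dual to the restriction
\begin{equation*}
H^{2}({\Y}_{s}^{\circ})\to\bigoplus_{x}H^{2}(U_{x,s})={\Q}_{\ell}^{\Sigma},
\end{equation*}
which therefore has rank at most $1$ on $H$-invariants.
It sends the invariant class $c_{1}(\mathcal{N})$ to $(1,\dots,1)$,
and the class of $V$ to $(v_{x}(V))_{x}$.
\end{proof}

\subsection{The lower bound}\label{ssec: lower}

Write $m_{p}(Z_{p}-Z_{1})=\sum_{j}\dv(f_{j})$,
with surfaces $S_{j}\subset X$ and $f_{j}\in{\C}(S_{j})^{\times}$.
Each $S_{j}$ meets the interior, since the boundary has dimension $1$.
Put
\begin{equation*}
\xi'=\sum_{j}\sum_{S}\,(S,\,q^{\ast}f_{j}^{\,r_{j}}),
\end{equation*}
where $S$ runs over the components of $q^{-1}(S_{j})$,
and $r_{j}$ is the ramification index of $q$ along them.
Then $\xi'$ is $H$-invariant, and
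\begin{equation*}
q_{\ast}\dv(\xi')=\tfrac{1}{2}|H|\,m_{p}\,(Z_{p}-Z_{1}).
\end{equation*}
No cancellation occurs when an invariant cycle is pushed forward by $q$.
So $\dv(\xi')$ is supported on the boundary of $X_{n}$.

Since ${\C}\simeq\bar{K}$, the chain $\xi'$ is defined over a finite Galois extension $K'/K$,
say of degree $e$.
Taking closures, we regard it as a chain on ${\Y}_{W'}$.
Its divisor there is an $H$-invariant Weil divisor $V$ of ${\Y}_{s}$.
By Lemmas \ref{lem: divisible} and \ref{lem: constant}
there is $a\in{\Z}[1/p]$ such that $v_{x}(V)=ea$ for all $x\in\Sigma$.

Let $\xi$ be the norm of $\xi'$ along ${\Y}_{W'}\to{\Y}$.
This map is an isomorphism on reduced special fibers, so $\dv(\xi)=V$.
On the other hand $\xi_{\C}$ is the sum of the $e$ conjugates of $\xi'$,
so $\mu(\xi)=\frac{1}{2}e|H|m_{p}$.
Proposition \ref{prop: reciprocity} and (B) now give
\begin{equation*}
\tfrac{1}{2}\,e\,|H|\,m_{p}=-12\,ea\cdot|H|\,\frac{p^{2}-1}{5760},
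\qquad \text{that is,} \qquad
m_{p}=-a\cdot\frac{p^{2}-1}{240}.
\end{equation*}
The numerator of $(p^{2}-1)/240$ is prime to $p$, so it divides $m_{p}$.
Together with \S\ref{ssec: upper}, this establishes Theorem \ref{thm: paramodular}.

\end{document}
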